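\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,text={16.5cm,25.2cm},centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\UW}{\operatorname{UW}}

\title{Codimension one foliations with small leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how small the leaves of a codimension one foliation can be. The supremum of their diameters is at least the Urysohn $2$-width of the manifold, and this bound is optimal on every closed manifold of dimension at least four that can be foliated. In these dimensions we also characterize the closed manifolds carrying a foliation whose leaves lift to bounded sets. Finally, we show that every $C^2$ foliation of a closed manifold of positive simplicial volume and dimension at least three has a leaf whose lift to the universal cover grows exponentially. Reeb components are allowed throughout.
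\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a codimension one foliation of a closed manifold $M$, and let $\widetilde\F$ be its lift to the universal cover. Following \cite{Th97,FP20}, one calls $\F$ \emph{uniform} when the Hausdorff distance between any two leaves of $\widetilde\F$ is finite. This certainly holds if those leaves are bounded. Fenley and Potrie \cite{FP20} observed that they must be bounded when a uniform foliation of a $3$-manifold has a Reeb component.

Lema \cite{Lem21} built such foliations on connected sums of copies of $S^1\times S^2$ and of $3$-manifolds with finite fundamental group. He proved that their Reeb components always meet every essential immersed surface, and asked whether examples exist on irreducible $3$-manifolds with infinite fundamental group. He also pointed to a wider problem. Novikov's theorem \cite{Nov65} ties the leaves to the topology of $M$ only in the absence of Reeb components, while Thurston \cite{Thu76} foliates every closed manifold with $\chi(M)=0$ by a local construction. It is not clear that an arbitrary foliation has to see anything of $M$. We study this problem in all dimensions, in the following form:

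\begin{ques}
How small can the leaves of a codimension one foliation be, in the manifold or in its universal cover?
\end{ques}

The answer is governed by covers with three open sets. We begin with a construction (see Section \ref{sec:constructions}):

\begin{thm}\label{thm:constructions}
Let $M$ be a closed manifold of dimension $n\geq4$ with $\chi(M)=0$, covered by open sets $O_0,O_1,O_2$. Then $M$ has a smooth cooriented foliation such that the closure of each leaf lies in one of the $O_j$.
\end{thm}

Our main results say that one can never do better. The Urysohn width $\UW_2(X)$ is the infimum of the numbers $w$ for which there is a continuous map from $X$ to a $2$-dimensional simplicial complex with fibers of diameter at most $w$. Diameters of leaves are measured in the ambient manifold.

\begin{thm}\label{thm:width}
Every codimension one foliation $\F$ of a complete Riemannian manifold $X$ satisfies
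$$\sup_{L\in\F}\diam L\ \geq\ \UW_2(X).$$
If $X$ is closed, $\dim X\geq 4$ and $\chi(X)=0$, then
$$\inf_{\F}\ \sup_{L\in\F}\diam L\ =\ \UW_2(X).$$
\end{thm}

For instance, for $n\geq3$ no codimension one foliation of $\R^n$ has uniformly bounded leaves. In codimension two this fails, since $\R^3$ has a nonsingular flow with uniformly bounded orbits \cite{KR81}. The next theorem is an equivariant counterpart, in which no uniform bound is assumed.

\begin{thm}\label{thm:bounded}
Let $M$ be a closed $n$-manifold and $X\to M$ a regular covering with deck group $G$. Consider the following properties:
\begin{enumerate}
\item $M$ has a codimension one foliation whose leaves all lift to bounded subsets of $X$.
\item $\chi(M)=0$, and $M$ is the union of three open sets such that the fundamental group of each of their components has finite image in $G$.
\end{enumerate}
Then (1) implies (2) for every $n$. If $n\geq4$, then (2) implies (1), with a smooth foliation.
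\end{thm}

Thus $T^2\times S^2$ has a uniform foliation with bounded leaves in the universal cover, and for $n\geq5$ \emph{every} finitely presented group is the fundamental group of such an example. In contrast, no aspherical manifold of dimension at least three has one (Corollary \ref{coro:groups}). The case $n=3$ of the last statement answers Lema's question in the negative for orientable manifolds.

For $C^2$ foliations, the same method gives much more than an unbounded leaf:

\begin{thm}\label{thm:growth}
Let $\F$ be a cooriented $C^2$ codimension one foliation of a closed manifold $M$. Suppose that no leaf is resilient and that the fundamental group of every leaf has amenable image in $\pi_1(M)$. Then $M$ is the union of three open sets such that the fundamental group of each of their components has amenable image in $\pi_1(M)$.

Consequently, if $\dim M\geq3$ and $M$ has positive simplicial volume, then for every $C^2$ codimension one foliation $\F$ of $M$, some leaf of $\widetilde\F$ has exponential volume growth.
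\end{thm}

This applies to all closed hyperbolic $3$-manifolds. It is necessary to pass to the universal cover, because the leaves of the foliation built from an open book grow at most linearly. Growth of leaves was related to the topology of $M$ by Plante \cite{Pla75}, using transverse invariant measures. Our argument goes through covers instead.

The starting point of the proofs is Dippolito's decomposition of an open saturated set into a compact nucleus and thin arms \cite{Dip78}. The boundary of a nucleus consists of pieces of leaves and of thin walls. We take an increasing sequence of open saturated sets and choose nested nuclei, so that different walls never meet. The pieces of leaves, the walls and the remaining chambers then give the three sets. Most of the work for Theorems \ref{thm:bounded} and \ref{thm:growth} goes into doing this equivariantly. Theorem \ref{thm:constructions} combines the spinning of an open book with the method of Thurston and Meigniez \cite{Thu76,Mei17} for removing singularities.

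Products of our examples suggest a question that we leave open: does a foliation of codimension $q$ always satisfy $\sup_L\diam L\geq\UW_{2q}(X)$?

\section{Preliminaries}

\subsection{Foliations and gaps}
Ambient manifolds are connected and have no boundary. Foliations have codimension one. Unless more is specified, they have $C^1$ leaves tangent to a continuous plane field. Our general reference is \cite{CC00}.

Let $X$ be a complete Riemannian manifold with a foliation. We fix a smooth transverse line field and call its integral curves \emph{vertical}. A \emph{box} is a closed chart $D^{n-1}\times[0,1]$ whose two families of slices are plaques and vertical segments. A box \emph{around} a point contains it in its interior. The words ``above'' and ``below'' refer to a local coorientation.

Let $F\subset X$ be closed. If $c:\R\to X$ is a vertical curve parametrized by arclength, the components of $c^{-1}(X\setminus F)$, or their images, are \emph{gaps} of $F$. A gap \emph{borders} its endpoints. We write $\ell_F(x)\in(0,\infty]$ for the length of the gap through $x\notin F$, and put $\ell_F=0$ on $F$. This function is lower semicontinuous, and it increases when $F$ shrinks. We write $\rho_F(x)\in[0,\infty]$ for the distance from $x$ to $F$ along the vertical curve through $x$.

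A \emph{sheet set} is a subset of $X$ which, near each point of $X$, is contained in finitely many plaques of a box. Its intersections with the leaves are relatively open in it.

\subsection{Covers}
A \emph{partition} of a subset $E\subset X$ will always be a partition into \emph{relatively open} sets, called its \emph{pieces}.

\begin{lemma}\label{lemma:thicken}
Let $\{E_i\}$ be a partition of $E\subset X$ and let $\eps>0$. There are disjoint open sets $E_i'\supset E_i$, each in the $\eps$-neighborhood of $E_i$. Every isometry that permutes the $E_i$ permutes the $E_i'$ in the same way.
\end{lemma}
\begin{proof}
Take $E_i'=\{x: d(x,E_i)<\min(\eps,d(x,E\setminus E_i))\}$.
\end{proof}

If $X$ is the union of three open sets whose components have diameter at most $w$, then $\UW_2(X)\leq w$, by mapping to the nerve of the cover by components. Conversely, if $X$ is compact and $w>\UW_2(X)$, such a cover exists. To obtain it, subdivide the target complex finely, color the vertices of the barycentric subdivision by dimension, and pull back their open stars. Lebesgue's covering lemma gives $\UW_2(\R^n)=\infty$ for $n\geq3$.

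\subsection{Morse foliations}
A \emph{Morse foliation} is a smooth cooriented singular foliation given locally by Morse functions. Its \emph{total index} on a set is the sum of $(-1)^{\operatorname{ind}s}$ over the singularities $s$ in that set.

\begin{thm}[Meigniez]\label{thm:meigniez}
Let $Y$ be a connected manifold of dimension $n\geq4$, and let $\xi$ be a Morse foliation of $Y$ with finitely many singularities and total index zero. Suppose that some compact subset of $Y$ meets every leaf. Then $Y$ has a smooth cooriented nonsingular foliation that agrees with $\xi$ outside a compact set.
\end{thm}

This is what the section ``Making a minimal foliation'' of \cite{Mei17} proves. It is written there for closed $Y$, so we indicate why its three steps apply unchanged.

The first step removes the singularities of index $0$ and $n$ by local moves. It then takes finitely many compact transverse arcs that together meet every leaf, and inserts a plug around each of them to make all leaves dense. Such arcs exist by our hypothesis.

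The second step uses the vanishing of the total index to match the singularities in pairs of consecutive indices. It cancels each pair near a transverse arc, leaving a compact hole. The third step fills each hole after enlarging it along one or two more transverse arcs. The arcs in these two steps exist because the leaves are dense. All the changes take place in a compact set.

We use Theorem \ref{thm:meigniez} only to prove Theorem \ref{thm:constructions}.

\subsection{Local minimal sets}\label{sec:lms}
The following is needed only for Theorem \ref{thm:growth}. Let $\F$ be a cooriented $C^2$ foliation of a closed manifold $M$. A leaf is \emph{resilient} if it has a one-sided contracting holonomy whose basin meets the leaf again. Such a leaf has exponential growth \cite[Chapter 12]{CC00}. A \emph{local minimal set} is a minimal set of the restriction of $\F$ to an open saturated set. Distinct local minimal sets are disjoint. We use three classical facts; see \cite{CC81} and \cite[Chapter 8]{CC00} for the first two, and \cite[Chapter 9]{CC00} for the third.

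\begin{enumerate}
\item[(F1)] Every nonempty open saturated set contains a local minimal set. A local minimal set is a proper leaf, or is open, or is exceptional. An exceptional one contains a resilient leaf.
\item[(F2)] Put $M_{-1}=\emptyset$, and let $M_k$ be the union of $M_{k-1}$ and of all minimal sets of $M\setminus M_{k-1}$. Each $M_k$ is closed, and every local minimal set lies in some $M_k$.
\item[(F3)] Let $V$ be a connected open saturated set without holonomy. For a leaf $L\subset V$, the image of $\pi_1(L)$ in $\pi_1(V)$ is normal with abelian quotient.
\end{enumerate}

\section{Some remarks on gaps}

Call a point $p$ of a closed set $F$ \emph{regular} if $F$ is a union of plaques in some box around $p$.

\begin{rem}\label{rem:parallel}
Suppose that a gap of finite length has regular endpoints $p$ and $q$. The nearby vertical curves run from the plaque of $p$ to the plaque of $q$ without meeting $F$ in between. These segments are again gaps, which we call \emph{parallel} to the first. They have nearly the same length, and their endpoints lie in the same two leaves. They fill a neighborhood of the gap and one-sided neighborhoods of $p$ and $q$.

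Let $Z$ be closed and saturated, so that all its points are regular. Then $\ell_Z$ is continuous on $X\setminus Z$ and $\rho_Z$ is continuous on $X$. If one point of a leaf of $Z$ borders a gap on a given side, then so do the others, and the length of this gap varies continuously along the leaf.
\end{rem}

\begin{defn}
A \emph{cut} is a pair $(F,\eps)$, with $F$ closed and $\eps>0$, satisfying the following condition. If $p\in F$ is not regular, then near $p$ the set $F$ is contained in the plaque of $p$, and both gaps bordering $p$ are longer than $\eps$. A cut divides $X$ into four sets:
$$T=\{\ell_F>\eps\},\qquad W=\{\ell_F=\eps\},\qquad H=\{\text{endpoints of gaps of length}\geq\eps\},$$
and the remainder $R$. We call $T$ the \emph{thick part}, $W$ the \emph{wall} and $R$ the \emph{thin part}.
\end{defn}

A closed saturated set gives a cut for every $\eps$. In any cut, Remark \ref{rem:parallel} applies to the gaps of length at most $\eps$. In particular, $W$ is partitioned according to the pair of leaves containing the endpoints of each gap.

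\begin{lemma}\label{lemma:cut}
For any cut, $T$ and $R$ are open and $H$ is a sheet set. Moreover, let $x\in R\cap F$. Every point close to $x$ lies in $F$, or in a gap with both endpoints close to $x$, or in a gap parallel to one bordering $x$.
\end{lemma}
\begin{proof}
The set $T$ is open by semicontinuity. A point $x\in R\cap F$ is regular. On each side of $x$, either plaques of $F$ accumulate on $x$, or $x$ borders a gap shorter than $\eps$. This gives the last assertion. Together with Remark \ref{rem:parallel}, it shows that $\ell_F<\eps$ near every point of $R$. An open set on which $\ell_F<\eps$ misses $H$, so $R$ is open.

Around a regular point, take a box whose vertical segments are shorter than $\eps$ and in which $F$ is a union of plaques. A gap of length at least $\eps$ must leave this box. Hence $H$ meets the box only in the highest and the lowest plaque of $F$. Near any other point, $F$ itself lies in at most one plaque.
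\end{proof}

A \emph{tower} is a finite or infinite sequence of cuts $(F_k,\eps_k)$, $k\geq0$, with
$$X=F_0\supset F_1\supset F_2\supset\cdots,\qquad \eps_0>\eps_1>\eps_2>\cdots.$$
We denote the associated sets by $T_k,W_k,H_k,R_k$. The \emph{chambers} of the tower are the open sets $C_k=T_k\cap R_{k-1}$, $k\geq1$. The next lemma is the source of the number three.

\begin{lemma}\label{lemma:tower}
Suppose that the thick parts of a tower cover $X$. Then $X$ is the union of
$$\mathbf H=\bigcup_k H_k,\qquad \mathbf W=\bigcup_k W_k,\qquad \mathbf C=\bigcup_k C_k.$$
Moreover, $\mathbf H$ is a sheet set, the $W_k$ form a partition of $\mathbf W$, and the $C_k$ form a partition of $\mathbf C$.
\end{lemma}
\begin{proof}
Given $x$, let $k\geq1$ be the least index with $x\in T_k$. Then $x$ lies in $H_{k-1}$, $W_{k-1}$ or $C_k$.

For $j<k$ we have $T_j\cup W_j\subset T_k$. Hence the chambers are disjoint. Also, the open set $T_j$ misses $H_k$ for all $k\geq j$, so $\mathbf H$ is locally a finite union of sheet sets.

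Again let $j<k$. A point of $T_j\cup W_j\cup H_j$ either lies in $F_k$, or lies in a gap of $F_k$ of length at least $\eps_j>\eps_k$. Thus $W_k\subset R_j$. It follows that the $W_k$ are disjoint, and that $W_k$ is the intersection of $\mathbf W$ with the open set $T_{k+1}\cap\bigcap_{j<k}R_j$. (The last wall of a finite tower is empty.)
\end{proof}

\section{Constructions}\label{sec:constructions}

We now prove Theorem \ref{thm:constructions}. We first build a Morse foliation in which finitely many leaves act as barriers, and then remove the singularities between the barriers. Indices $j$ are taken modulo $3$, and $O=O_0\cap O_1\cap O_2$.

\subsection{A singular open book}
Let $(h_j)$ be a smooth partition of unity subordinate to $(O_j)$, and let $\zeta=e^{2\pi i/3}$. Put $h=\sum\zeta^jh_j-c$, where $|c|<1/8$ is chosen so that $0$ is a regular value of $h:M\to\mathbb C$. Outside $O_j$ we have $\operatorname{Re}(\zeta^{-j}h)<-3/8$. By rescaling and shifting the argument of $h$, we therefore obtain a map
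$$f:M\setminus h^{-1}(0)\longrightarrow\R/3\Z$$
for which the integers are regular values and $f^{-1}[j,j+1]\subset O_j$. For small $r$, the set $B=\{|h|\leq r\}\cong h^{-1}(0)\times D^2$ lies in $O$ and has connected complement. It may be empty.

We add unknotted handles to $B$, each inside a small ball of $O$ that misses $f^{-1}(\Z)$. A $1$-handle lowers the Euler characteristic by one, and a $2$-handle raises it by one. Since $n\geq4$, neither disconnects $M\setminus B$ or a component of $\partial B$. So we may assume that every component of $B$ has Euler characteristic zero.

Take a collar $\partial B\times[-1,1]\subset O$ with coordinate $t$, meeting $B$ in $\{t\leq0\}$ and radial away from the balls. After changing $f$ inside the balls, we may assume that $f$ is independent of $t$ in the collar. On each component of $\partial B$, the form $df$ has a nonzero period.

\subsection{Spinning}
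Choose smooth functions $a,b\geq0$ on $[-1,1]$ as follows. The function $a$ is positive exactly for $t<2/3$. The function $b$ vanishes exactly for $t\leq-2/3$ and $t=0$, and equals $1$ for $t\geq2/3$. The form
$$\omega=a(t)\,dt+b(t)\,df$$
is integrable. It is nonsingular for $t<2/3$, and $\partial B$ is a union of leaves. Following a loop of $\partial B$ with nonzero period, we see that every leaf meeting $\{0<|t|<1/2\}$ reaches $\{|t|=1/2\}$.

We extend this foliation over $B$ by a Morse function equal to $t$ near $\{t=-1\}$. Its total index on each component of $B$ is the Euler characteristic of that component, which is zero.

For $t>0$, the form $\omega$ is proportional to $du$, where $u=f-\int_t^1a/b$. Extend $u$ by $f$ to a map $u:M\setminus B\to\R/3\Z$. The critical set of $u$ is compact and misses $u^{-1}(\Z)$, so a small perturbation near it makes $u$ Morse. We now have a Morse foliation of $M$, and
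\begin{equation}\label{eq:rooms}
\overline{u^{-1}[j,j+1]}\subset O_j.
\end{equation}
By the Poincar\'e--Hopf theorem, its total index on $M\setminus B$ is $\chi(M)=0$.

Call the components of $u^{-1}(\Z)$ \emph{pages}, and the components of their complement in $M\setminus B$ \emph{rooms}. Every leaf in $M\setminus B$ meets the compact set $N=M\setminus(B\cup\{0<t<1/2\})$. Hence there are finitely many pages and rooms.

\subsection{Balancing the rooms}
Take a small ball in $O_{j-1}\cap O_j$ centered on a page at level $j$. In it, create a pair of critical points of $u$ of indices $i$ and $i+1$, where $i\in\{1,2\}$, with critical values slightly below and slightly above $j$.

This move preserves \eqref{eq:rooms}. It replaces the page by its connected sum with $S^i\times S^{n-1-i}$. Since $n\geq4$, the pages and rooms stay connected. The total index of the room below changes by $(-1)^i$, and that of the room above by $-(-1)^i$.

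The graph of rooms and pages is connected, so finitely many moves make the total index of every room zero. We then perform one move of each kind on every page. The total indices are unchanged, and now each page $P$ contains a closed two-sided nonseparating hypersurface $J$. We enlarge $N$ to contain all the balls used.

\subsection{Removing the singularities}
For each page $P$, choose a compact connected domain $P'\subset P$ containing $J$ and $P\cap N$ in its interior, with $P'\setminus J$ connected. Thicken it to $P'\times(-\eps,\eps)$, with $u=j+s$ for $s\in(-\eps,\eps)$. Cut the foliation along $J\times(-\eps,\eps)$, and reglue it by a compactly supported diffeomorphism of $(-\eps,\eps)$ whose only fixed point in $[-\eps/2,\eps/2]$ is $0$.

The pages are still leaves. A leaf through a point of this product with $0<|s|<\eps/2$ now reaches $|s|\geq\eps/2$. For small $\eps$, it follows that each room has a compact subset meeting all its leaves. The same is true of the interior of each component of $B$.

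Apply Theorem \ref{thm:meigniez} to each of these finitely many open sets. The changes have compact support in them, so the result is a smooth cooriented foliation of $M$. Each leaf lies in $B$, in a page or in a room. By \eqref{eq:rooms}, its closure lies in some $O_j$. This proves Theorem \ref{thm:constructions}.

\section{Proof of Theorem \ref{thm:width}}

We may assume that $D=\sup_L\diam L$ is finite. Fix $\eps>0$ and a locally finite cover of $X$ by open sets $B_i$ of diameter less than $\eps$. Let $L_x$ be the leaf through $x$, and put
$$\lambda(x)=\{i: L_x\cap B_i\neq\emptyset\}.$$
This is a finite nonempty set, and $\lambda(y)\supset\lambda(x)$ for $y$ close to $x$. Since $D<\infty$, each value of $\lambda$ is contained in only finitely many others. So we can list the values as $\lambda_1,\lambda_2,\dots$ in such a way that each comes after all those that strictly contain it. Then the sets
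$$Z_k=\{x:\lambda(x)\notin\{\lambda_1,\dots,\lambda_k\}\}$$
are closed and saturated. The stratum $S_k=Z_{k-1}\setminus Z_k=\{\lambda=\lambda_k\}$ lies within $\eps$ of any one of its leaves.

The cuts $(Z_k,\eps/(k+1))$ form a tower. Its thick parts cover $X$, because $\ell_{Z_k}(x)$ is nondecreasing in $k$ and eventually positive. We partition the three sets of Lemma \ref{lemma:tower} as follows.

The set $\mathbf H$ is partitioned by leaves. Each $W_k$ is partitioned by the pair of leaves containing the endpoints of its gaps.

A point of $C_k$ lies either in $S_k$ or in a gap of $Z_{k-1}$ shorter than $\eps$. Let $C_k'\subset C_k$ consist of the points in gaps of $Z_{k-1}$ with both endpoints in $Z_k$. By Remark \ref{rem:parallel} it is open, and it is partitioned by pairs of leaves. The set $C_k\setminus C_k'$ is open too. At points outside $Z_{k-1}$ this follows from the same remark. Near $x\in S_k$, every point lies in $S_k$ or in a gap with an endpoint close to $x$, hence in $S_k$. We take $C_k\setminus C_k'$ as a single piece. It lies within $\eps$ of $S_k$.

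Every piece now lies within $2\eps$ of a leaf. By Lemma \ref{lemma:thicken}, $X$ is the union of three open sets whose components have diameter at most $D+6\eps$. Hence $\UW_2(X)\leq D$.

Suppose now that $X$ is closed, $\dim X\geq4$ and $\chi(X)=0$. Given $w>\UW_2(X)$, cover $X$ by three open sets whose components have diameter at most $w$. Theorem \ref{thm:constructions} gives a foliation whose leaves, being connected, have diameter at most $w$. This completes the proof.

\section{Proof of Theorem \ref{thm:bounded}}\label{sec:bounded}

The order chosen on the values of $\lambda$ above cannot be invariant under a deck group, so a further argument is needed. We set it up so that it also serves for Theorem \ref{thm:growth}.

Let $X\to M$ be a regular covering of a closed foliated manifold, with deck group $G$. We lift the metric, the foliation and the vertical curves to $X$. We assume that the foliation of $X$ is cooriented, although $G$ may reverse the coorientation. Let $\mathcal G$ be either the class of finite subgroups or the class of amenable subgroups of $G$. We assume that \emph{the stabilizer of every leaf of $X$ belongs to $\mathcal G$}. The same is then true for pairs of leaves. Closed invariant subsets of $X$ are cocompact.

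\subsection{An equivariant tower}
An invariant subset of $X$ is \emph{tame} if it has an invariant partition whose pieces have stabilizers in $\mathcal G$. Invariant subsets of tame sets are tame, and so are invariant sheet sets and walls of invariant cuts. An invariant set is \emph{almost tame} if it becomes tame after removing an invariant sheet set. Let $\mathcal Z$ be the collection of closed, invariant, saturated subsets of $X$.

\begin{prop}\label{prop:criterion}
Suppose that every $Z\in\mathcal Z$ has the following properties.
\begin{enumerate}
\item[(A)] If $Z\neq\emptyset$, then $Z$ has a nonempty, relatively open, saturated subset which is tame.
\item[(B)] There is $\delta>0$ such that $\{\rho_Z<\delta,\ \ell_Z>\eps\}$ is almost tame for every $\eps>0$.
\end{enumerate}
Then $M$ is the union of three open sets such that the image in $G$ of the fundamental group of each of their components belongs to $\mathcal G$.
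\end{prop}

\begin{proof}
Call a cut \emph{reachable} if it is the last term of a finite tower of invariant cuts with almost tame chambers. Call $Z\in\mathcal Z$ \emph{good} if $(Z,\eps)$ is reachable for all small $\eps$. The set $X$ is good.

It suffices to show that $\emptyset$ is good. Indeed, Lemma \ref{lemma:tower} then applies. After moving finitely many sheet sets from $\mathbf C$ to $\mathbf H$, it expresses $X$ as a union of three tame sets. Lemma \ref{lemma:thicken} makes these sets open, and we project them to $M$.

For $Z\in\mathcal Z$, take $\delta$ as in (B) and put $K(Z)=\{\rho_Z\geq\delta\}$. This set is closed, invariant and disjoint from $Z$.

\smallskip
\emph{Step 1. If $(F,\eps)$ is reachable, $F\supset Z$, and the thin part of $(F,\eps)$ misses $K(Z)$, then $Z$ is good.} For any $\eps'<\eps$, append $(Z,\eps')$ to the tower. The new chamber lies in $\{\rho_Z<\delta,\ \ell_Z>\eps'\}$, so it is almost tame.

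\smallskip
\emph{Step 2. There is a minimal good set.} Let $Z$ be the intersection of a chain of good sets. By cocompactness, some member $Z_\alpha$ of the chain misses $K(Z)$, and $\ell_{Z_\alpha}$ has a positive lower bound on $K(Z)$. So Step 1 applies to $(Z_\alpha,\eps)$ for small $\eps$, and $Z$ is good. Now use Zorn's lemma.

\smallskip
\emph{Step 3. A nonempty good set $Z'$ is not minimal.} Take $S\subset Z'$ as in (A), with its partition. The pieces are saturated, since leaves are connected. Put $Z=Z'\setminus S$. Fix $\eps$ with $(Z',\eps)$ reachable, and let $R$ be the thin part of this cut.

Call a gap of $Z'$ \emph{internal} if its two endpoints lie in the same piece of $S$. Let $A$ be the set of points of $S$ bordering a gap of $Z'$ that has length at most $\eps$ and is not internal. Let $A_0$ be the set of points of $S$ bordering a gap of $Z'$ of length exactly $\eps$. We put
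$$F=Z\cup A,$$
and we will show that $(F,\eps')$ satisfies the hypothesis of Step 1 for small $\eps'$.

Around $p\in S$, take a box in which $Z'$ lies in a single piece of $S$. A gap that is not internal must leave this box, so $A$ meets the box only in the highest and the lowest plaque of $Z'$. Shrinking the box, we see that
\begin{equation}\label{eq:oneplaque}
\text{each point of $X\setminus Z$ has a box around it that meets $F$ in at most one plaque.}
\end{equation}
By Remark \ref{rem:parallel}, $A$ is closed in each plaque, and it is open in the plaque at each of its points outside $A_0$. With \eqref{eq:oneplaque}, this shows that $F$ is closed. The set $A_0$ is closed as well, since it is closed in each plaque and is a sheet set by Lemma \ref{lemma:cut}. In a box that misses $A_0$, the set $F$ is a union of plaques. So all points of $F\setminus A_0$ are regular.

The set $K(Z)\cup A_0$ is closed, invariant and disjoint from $Z$. By \eqref{eq:oneplaque} and cocompactness, there is $\eps'<\eps$ such that every gap of $F$ containing or bordering one of its points is longer than $\eps'$. Thus $(F,\eps')$ is a cut, and its thin part misses $K(Z)$.

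Append $(F,\eps')$ to a tower ending in $(Z',\eps)$. The new chamber lies in $R\setminus F$, and we claim that this set is tame. Each of its points lies in $S\setminus A$ or in a gap of $Z'$ shorter than $\eps$. Group each piece of $S$ with the internal gaps that end on it. Group the remaining gaps by the pair of leaves containing their endpoints. The resulting subsets of $R\setminus F$ are permuted by $G$, and their stabilizers are in $\mathcal G$. They are open at points of gaps by Remark \ref{rem:parallel}. They are open at a point $x\in(S\cap R)\setminus A$ by the last assertion of Lemma \ref{lemma:cut}, because every gap bordering $x$ is internal. This proves the claim.

Hence $(F,\eps')$ is reachable, and $Z$ is good by Step 1. By Steps 2 and 3, the empty set is good.
\end{proof}

\subsection{Arms}
We next give a criterion for (B). Fix $Z\in\mathcal Z$, and write $\ell=\ell_Z$ and $\rho=\rho_Z$. Let $U$ be the union of the components of $X\setminus Z$ that contain a gap of length at least $1$. Each of the other components is an interval bundle between two leaves, so their union is tame.

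For $0<\eta\leq1$, an \emph{$\eta$-arm} is a component of $U\cap\{\ell<\eta\}$ that contains a gap of length $\eta/2$. By continuity of $\ell$, every gap of length at most $\eta/2$ in $U$ lies in an $\eta$-arm. There are finitely many orbits of $\eta$-arms, because the midpoints of the gaps of length $\eta/2$ form a closed invariant set.

An arm $Q$, completed by the endpoints of its gaps, is a foliated interval bundle. Its holonomy group acts on any one of its gaps, preserving orientation. A \emph{section} of $Q$ is a leaf of this bundle meeting each open gap exactly once. Sections correspond to fixed points of the holonomy group in the open gap. If there is no section, then every orbit accumulates on both ends of the gap, since its supremum and infimum are fixed. We call $Q$ \emph{split} if it has a section with finite orbit under the stabilizer of $Q$.

A \emph{side} is a leaf of $Z$ together with a direction, up or down, in which it borders gaps. Each arm has a lower and an upper side. Identifying the two sides of every $\eta$-arm that is not split generates an equivalence relation on sides. We call its classes \emph{$\eta$-classes}.

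\begin{lemma}\label{lemma:arms}
If, for some $\eta$, the stabilizer of every $\eta$-class belongs to $\mathcal G$, then $Z$ satisfies {\rm(B)}.
\end{lemma}
\begin{proof}
Choose equivariantly a finite nonempty set of sections in each split $\eta$-arm. Let $\Sigma$ be the part of their union where $\ell\leq\eta/2$. For $\eps>0$, the gaps with $\eps\leq\ell\leq\eta/2$ that meet a given compact set form a compact family. Near each of these gaps, the chosen sections are finitely many pieces of plaques. Hence $\Sigma\cap\{\ell\geq\eps\}$ is a closed sheet set, disjoint from $Z$. In particular, there is $0<\delta\leq\eta/4$ such that $\rho\geq\delta$ on $\Sigma\cap\{\ell=\eta/2\}$.

We give a label to each $x\in U\setminus\Sigma$ with $\rho(x)<\delta$.
\begin{itemize}
\item If $\ell(x)\geq\eta/2$, the gap through $x$ has a unique endpoint nearest to $x$, which determines a side. The label is the class of that side.
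\item If $\ell(x)\leq\eta/2$, then $x$ lies in an arm $Q$. If $Q$ is not split, the label is the common class of its two sides. If $Q$ is split, the label is the class of its lower side when $x$ is below all the chosen sections, the class of its upper side when $x$ is above all of them, and $Q$ itself otherwise.
\end{itemize}
By the choice of $\delta$, the two rules agree where $\ell=\eta/2$. Each is locally constant on a relatively closed set, so the label is locally constant. It is equivariant, and the stabilizer of an arm preserves a pair of leaves. Thus $(U\cap\{\rho<\delta\})\setminus\Sigma$ is tame, and (B) follows.
\end{proof}

\subsection{Bounded leaves}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Assume (1). The transverse line field gives $\chi(M)=0$. Replacing $X$ by a double cover if necessary, and $G$ by the corresponding extension, we may assume that the foliation of $X$ is cooriented. Let $\mathcal G$ be the class of finite subgroups. Bounded nonempty sets, and in particular leaves, have finite stabilizers. We check the hypotheses of Proposition \ref{prop:criterion}.

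For (A) we use a Baire argument of the kind familiar from foliations with compact leaves (compare \cite{EMS77}). Take a bounded open set $B$ whose translates cover $X$, and put $\lambda(x)=\{g\in G:L_x\cap gB\neq\emptyset\}$. This set is finite and nonempty, and $\lambda(y)\supset\lambda(x)$ for $y$ close to $x$. The closed sets $\{|\lambda|\leq m\}$ cover $Z$, so $|\lambda|$ is bounded on a nonempty open subset of $Z$. At a point where it attains its maximum on that subset, $\lambda|_Z$ is locally constant.

Let $S$ be the set of all points of $Z$ at which $\lambda|_Z$ is locally constant. It is nonempty, relatively open and invariant. It is saturated because holonomy preserves both $Z$ and $\lambda$. The values of $\lambda$ partition $S$ into pieces with finite stabilizers.

For (B), take $\eta=1$. An arm is bounded, so its stabilizer is finite. Hence an arm $Q$ that is not split has no section. Say that a leaf \emph{accumulates on} a side if it meets arbitrarily short open vertical segments issuing from a point of that side. By holonomy, this does not depend on the point.

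Every leaf meeting $Q$ accumulates on both sides of $Q$, and every leaf accumulating on either side meets $Q$. So the same nonempty set of leaves accumulates on the two sides of $Q$. Consequently, if a class has more than one side, a single leaf accumulates on all of its sides. They all lie in the closure of that leaf, which is bounded. Every class therefore has finite stabilizer, and Lemma \ref{lemma:arms} gives (B). Proposition \ref{prop:criterion} now gives (2).

Conversely, assume (2) and $n\geq4$, and apply Theorem \ref{thm:constructions} to the three open sets. The closure of each leaf is a compact subset of one of their components. The lifts of that component are finite covers of it, so the lifts of the leaf are relatively compact.
\end{proof}

\begin{coro}\label{coro:groups}
\leavevmode
\begin{enumerate}
\item[(a)] If property (1) of Theorem \ref{thm:bounded} holds, then $H^k(G;\Q)\to H^k(M;\Q)$ is zero for all $k\geq3$. In particular, every codimension one foliation of a closed aspherical manifold of dimension at least three has a leaf whose lift to the universal cover is unbounded.
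\item[(b)] For $n\geq5$, every finitely presented group is the fundamental group of a closed $n$-manifold with a smooth codimension one foliation whose leaves are bounded in the universal cover.
\end{enumerate}
\end{coro}
\begin{proof}
(a) Lift the three open sets to $X$, and let $\mathcal N$ be the nerve of the cover by their components. This is a complex of dimension at most two on which $G$ acts with finite stabilizers, and there is an equivariant map $X\to\mathcal N$. So $M\to BG$ factors up to homotopy through $EG\times_G\mathcal N$. The rational cohomology of this space is that of $\mathcal N/G$, which vanishes above degree two. For aspherical $M$, apply this to the top cohomology of an orientable finite cover.

(b) Embed a finite $2$-complex $K$ with the given fundamental group in $\R^{n+1}$, and let $M$ be the boundary of a smooth regular neighborhood. If $n$ is even, take connected sums with copies of $S^2\times S^{n-2}$ or $S^3\times S^{n-3}$ to make $\chi(M)=0$. There is a map $M\to K$ inducing an isomorphism of fundamental groups. Pulling back the three colors of open stars in the barycentric subdivision of $K$, we obtain property (2).
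\end{proof}

\section{Proof of Theorem \ref{thm:growth}}

Let $\F$ satisfy the hypotheses of the first assertion. We use Section \ref{sec:bounded} with $X=\widetilde M$ and with $\mathcal G$ the class of amenable subgroups. We identify each $Z\in\mathcal Z$ with its image in $M$. Fix a finite regular atlas of $C^2$ boxes, and scale the metric so that every vertical segment of length at most $1$ lies in the interior of one of them.

Call a connected open saturated set $V\subset M$ \emph{amenable} if $\pi_1(V)$ has amenable image in $\pi_1(M)$. Its preimage in $X$ is then tame. There are two sources of such sets.

The first is a component of the complement of a closed saturated set in which all gaps are finite. This is an interval bundle over a leaf, and we call it a \emph{product}.

The second is an open local minimal set $V$. A nontrivial holonomy map in $V$, or its inverse, would be a one-sided contraction at one of its fixed points. The leaf through that point is dense in $V$, so it would be resilient. Hence $V$ has no holonomy, and it is amenable by (F3).

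\begin{lemma}\label{lemma:A}
Every $Z\in\mathcal Z$ satisfies {\rm(A)}.
\end{lemma}
\begin{proof}
If $Z$ meets an amenable set $V$, we take the preimage of $Z\cap V$. If $Z$ has a transversely isolated leaf, we take the preimage of that leaf, which is a sheet set. Suppose that $Z$ is nonempty and that neither case occurs.

By (F1) and (F2), the union of the $M_k$ is dense. Hence the continuous functions $\rho_{M_k}$ decrease to zero, and they do so uniformly by Dini's theorem. For large $k$, all components of $M\setminus M_k$ are therefore products, and so $Z\subset M_k$.

Take the least $k$ with $Z\subset M_k$. Then $Z\setminus M_{k-1}$ is a nonempty union of minimal sets of $M\setminus M_{k-1}$. None of them is open or exceptional, so they are leaves properly embedded in $M\setminus M_{k-1}$. There are infinitely many of them, since none is isolated in $Z$.

Cover $M$ by $m$ boxes whose vertical segments are shorter than $1$. For any closed saturated set, the endpoints of the gaps of length at least $1$ lie on at most $2m$ leaves, as in the proof of Lemma \ref{lemma:cut}. Let $Y$ be the union of $M_{k-1}$ and $2m+1$ leaves of $Z\setminus M_{k-1}$. This set is closed. One of the added leaves, say $L$, borders only gaps of $Y$ shorter than $1$. As $L$ is isolated in $Y$, the gaps on each side of it fill a product. As $L$ is not isolated in $Z$, the set $Z$ meets one of these products. This is a contradiction.
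\end{proof}

For (B) we use a distortion argument in the style of Sacksteder \cite{Sac65}. It is a variant of the generalized Kopell lemma of \cite[Chapter 8]{CC00}.

\begin{lemma}\label{lemma:distortion}
Let $Z\subset M$ be closed and saturated, and let $Q$ be a component of $\{0<\ell_Z<1\}$. Either $Q$ lies in an open local minimal set, or for all small $\eta$ every component of $Q\cap\{\ell_Z<\eta\}$ has a section.
\end{lemma}
\begin{proof}
A \emph{brick} is the part of a box of the atlas between two consecutive plaques of $Z$. We identify it with the corresponding open interval $J$ of the transverse coordinate. The sum $\Lambda$ of the lengths $|J|$ of all bricks is finite. Let $\sigma(\eta)$ be the sum of the lengths of the bricks that contain a gap shorter than $\eta$. In a given brick the gap lengths have a positive lower bound, so $\sigma(\eta)\to0$ as $\eta\to0$.

Join two bricks by an edge if they share a gap. The transverse change of coordinates then maps one interval onto the other. Since the atlas is $C^2$, the logarithm of its derivative is $c$-Lipschitz, for a uniform constant $c$. Thus the holonomy $h$ along an edge path has distortion $\sup_{x,y}\log(h'(x)/h'(y))$ at most $c$ times the sum of the lengths of the bricks visited.

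The bricks containing a gap of $Q$ span a connected graph. Fix one of them, $J_0$. Suppose that a component $Q'$ of $Q\cap\{\ell_Z<\eta\}$ has no section. The bricks containing a gap of $Q'$ span a connected subgraph. Choose a spanning tree of this subgraph and extend it to a spanning tree of the whole graph. Use the tree to transport the holonomy group of the subgraph to a group $\Gamma$ acting on $J_0$. This group contains the transported holonomy group of $Q'$, so it has no fixed point.

The group $\Gamma$ is generated by maps $h^{-1}\gamma h$. Here $h$ is the holonomy of an embedded path from $J_0$ to a brick $J$, and $\gamma$ is the holonomy of an embedded cycle of the subgraph based at $J$. Their distortions are at most $c\Lambda$ and $c\sigma(\eta)$, respectively. Since $\gamma$ maps $J$ onto itself, it moves no point by more than $(e^{c\sigma(\eta)}-1)|J|$. So no generator of $\Gamma$ moves a point by more than
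$$\theta(\eta)=e^{c\Lambda}\big(e^{c\sigma(\eta)}-1\big)|J_0|.$$
Every orbit of $\Gamma$ accumulates on both ends of $J_0$, and is therefore $\theta(\eta)$-dense.

If this happens for arbitrarily small $\eta$, then every leaf meeting $J_0$ is dense in $J_0$. The saturation of $J_0$ is then an open local minimal set, and it contains $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $Z\in\mathcal Z$. There are finitely many orbits of $1$-arms, and every $\eta$-arm lies in a $1$-arm. If the image in $M$ of an arm has a section, then the arm is split. By Lemma \ref{lemma:distortion}, we can therefore choose $\eta$ so that each $\eta$-arm $Q$ that is not split lies in a component $\widetilde V$ of the preimage of an open local minimal set.

Being open and saturated, $\widetilde V$ contains a short open vertical segment issuing from each point of either side of $Q$. Distinct sets of the form $\widetilde V$ are disjoint, so either side of $Q$ determines $\widetilde V$. Hence all the sides in an $\eta$-class with more than one element determine the same $\widetilde V$. The stabilizer of such a class preserves $\widetilde V$, and so it is amenable. The stabilizer of a class with one element preserves a leaf. Lemma \ref{lemma:arms} gives (B) and Lemma \ref{lemma:A} gives (A), so Proposition \ref{prop:criterion} proves the first assertion.

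For the second assertion, pass to a finite cover on which $M$ is oriented and $\F$ is cooriented. The simplicial volume remains positive. Suppose that no leaf of $\widetilde\F$ has exponential growth. Then no leaf of $\F$ does, so none is resilient.

The image in $\pi_1(M)$ of the fundamental group of a leaf acts freely, properly and isometrically on a lift of that leaf. If it were not amenable, it would contain a finitely generated subgroup of exponential growth, and the lift would grow exponentially. So the first assertion applies, and $M$ has a cover of multiplicity at most $3\leq\dim M$ by connected open sets with amenable image in $\pi_1(M)$. By Gromov's vanishing theorem \cite[\S3.1]{Gro82}, a closed manifold with such a cover has simplicial volume zero. This contradiction finishes the proof.
\end{proof}

\end{document}
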